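\documentclass[12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{enumitem}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}

\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\PCPG}{$\operatorname{PCP_{FG}}$}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[The PCP for the free group of rank three]{The Post Correspondence Problem is undecidable for the free group of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
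We prove that no algorithm decides whether two morphisms from the free group of rank three to the free group of rank two agree on a non-trivial element. This holds even if one morphism is a fixed isomorphism onto a subgroup of index two, and the other ranges over the conjugates of a single fixed map.

It follows that there are groups $F_3\rtimes F_3$ and $\Z^4\rtimes F_3$ with undecidable conjugacy problem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that three generators suffice to make the Post Correspondence Problem for free groups (\PCPG{}) undecidable. An \emph{instance} of this problem consists of finite alphabets $\Sigma$, $\Delta$ and two morphisms $g,h:F(\Sigma)\to F(\Delta)$. Its \emph{equaliser} is the subgroup $\eq(g,h)=\{w\in F(\Sigma)\mid g(w)=h(w)\}$, and the problem reads:

\medskip
\noindent$\pmb{\operatorname{PCP_{FG}}}$: Decide, from $(\Sigma,\Delta,g,h)$, whether $\eq(g,h)=\{1\}$.
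\medskip

For Post's original problem in free monoids \cite{Post}, a central question has been how small $\Sigma$ can be. That problem is decidable for $|\Sigma|=2$ \cite{EKR}, and undecidable for $|\Sigma|=5$ \cite{Neary} and, by a recent preprint, for $|\Sigma|=4$ \cite{Four}. In free groups, Ciobanu and Logan solved the \PCPG{} for immersions, with a view to the case $|\Sigma|=2$ \cite{CL20}, and they related several variants of the problem while keeping track of $|\Sigma|$ \cite{CL21}. The general problem stayed open until Carvalho proved it undecidable \cite{Carvalho}. He simulates a cyclic tag system by a transducer with a state for each production, so the rank of $F(\Sigma)$ grows with the system being simulated. We use a transducer with two states and two letters, and store the whole program in the exponents of a word.

\p{Main results}
For positive integers $K$ and $e$, define $g,h:F(x,y,z)\to F(a,b)$ by
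\begin{equation}\label{eq:maps}
\begin{aligned}
g(x)&=a^2, &\qquad g(y)&=b, &\qquad g(z)&=aba^{-1},\\
h(x)&=b, & h(y)&=a, & h(z)&=b^{-e}a^{2^K}b^{e}.
\end{aligned}
\end{equation}
The map $g$ is an isomorphism onto the index two subgroup of words with even exponent sum in $a$. For $d\in F(a,b)$, let $h^d$ be the morphism $w\mapsto d\,h(w)\,d^{-1}$.

\begin{thmletter}\label{thm:main}
There exist positive integers $K$, $e$ and an element $d_*\in F(a,b)$ such that, for the maps (\ref{eq:maps}), both of the following problems are undecidable.
\begin{enumerate}[label={(\alph*)}]
\item Given $d\in F(a,b)$, is $\eq(g,h^d)$ trivial?
\item Given $d\in F(a,b)$, is there $w\in F(x,y,z)$ with $g(w)\,d_*=d\,h(w)$?
\end{enumerate}
\end{thmletter}

Part (b) is a case of the generalised PCP, or doubly twisted conjugacy problem, for one fixed pair of maps. Part (a) settles the \PCPG{} in every rank above two.

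\begin{corolletter}\label{cor:PCP}
For any fixed alphabets with $|\Sigma|\geq3$ and $|\Delta|\geq2$, the \PCPG{} is undecidable, even when one of the two morphisms is injective.
\end{corolletter}

These equalisers are finitely generated \cite{GT}. Stallings asked whether their ranks can be computed \cite{Stallings}, and the Algorithmic Equaliser Problem of \cite{CL20} asks for their bases. By Corollary \ref{cor:PCP}, Carvalho's negative answer to both questions holds already in rank three.

The \PCPG{} is easily decidable when $|\Sigma|=1$ or $|\Delta|=1$, so the only alphabet size on which we are silent is $|\Sigma|=2$. Our map $h$ is not injective, and we make no claim about pairs of injective maps.

\p{Fixed subgroups}
The fixed subgroup of an endomorphism of $F(a,b)$ is computable \cite{CLfix}. For maps defined only on a finite index subgroup of a free group, even its triviality is undecidable \cite[Theorem C]{Carvalho}. We show that this happens at the least possible rank and index.

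\begin{corolletter}\label{cor:virtual}
Let $H=\langle a^2,b,aba^{-1}\rangle$, a subgroup of index two in $F(a,b)$. No algorithm decides, given a morphism $\phi:H\to F(a,b)$, whether $\fix(\phi)=\{u\in H\mid\phi(u)=u\}$ is trivial.
\end{corolletter}

\p{The conjugacy problem}
Write $F_n$ for the free group of rank $n$. The conjugacy problem is decidable in all groups $F_n\rtimes\Z$ \cite{BMMV}. Bogopolski, Martino and Ventura proved the same for all groups $F_2\rtimes F_m$, and found groups $F_3\rtimes F_{14}$ and $\Z^4\rtimes F_{14}$ where it is undecidable \cite{BMV}. The number $14$ counts the generators and relators of a presentation with undecidable word problem (see \cite{KLR} for recent work on small such presentations). Since one-relator groups have decidable word problem, this count is always at least four. Gray and Levine ask for the least $m$ such that some $F_3\rtimes F_m$ has undecidable conjugacy problem \cite[Question 6.1]{GL}. Our next corollary shows that the answer is two or three.

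\begin{corolletter}\label{cor:conjugacy}
There exist groups $F_3\rtimes F_3$ and $\Z^4\rtimes F_3$ with undecidable conjugacy problem.
\end{corolletter}

Carvalho also showed that the stabiliser problem is undecidable for free subgroups of $\SL_4(\Z)$, with the subgroup part of the input \cite[Theorem D]{Carvalho}. Three fixed matrices are enough.

\begin{corolletter}\label{cor:matrices}
There exists a free subgroup $\Gamma\leq\SL_4(\Z)$ of rank three such that it is undecidable whether a given vector of $\Z^4$ has trivial stabiliser in $\Gamma$, and undecidable whether two given vectors lie in the same $\Gamma$-orbit.
\end{corolletter}

\p{Methods}
We view $d$ as a queue, from which images under $g$ are removed and to which images under $h$ are appended. This viewpoint goes back to the derived graph of Goldstein and Turner \cite{GT} and is central to \cite{Carvalho}. From the latter we also take the idea of counting steps so that a non-halting computation never repeats. For the maps (\ref{eq:maps}) the queue keeps a constant number of syllables, whose exponents evolve by a rule of Collatz type (compare \cite{Conway}). The syllables communicate through a single parity bit. The new part of the proof is a simulation of arbitrary register machines by this rule.

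\p{Outline of the article}
In Section \ref{sec:queue} we relate $\eq(g,h^d)$ to the queue of $d$. In Section \ref{sec:counter} we describe the counter systems that we simulate. In Section \ref{sec:cells} we reformulate the queue as a ring of ``cells'', and in Section \ref{sec:gadgets} we construct the two kinds of cell that we need. In Section \ref{sec:simulation} we assemble these to prove the central result, Theorem \ref{thm:simulation}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and its corollaries.

Throughout, $\N$ contains $0$, intervals $[s,t)$ consist of integers, and $[k=i]$ equals $1$ if $k=i$ and $0$ otherwise.

\section{The queue of a word}\label{sec:queue}

In this section $K$ and $e$ are arbitrary positive integers, and $c=2e+1$. The group $F(x,y,z)$ acts on the set $F(a,b)$ by
\[
w\cdot d=g(w)\,d\,h(w)^{-1}.
\]
The stabiliser of $d$ is $\eq(g,h^d)$, and Theorem \ref{thm:main}(b) concerns the orbit of $d_*$.

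A \emph{syllable} of a reduced word $u\in F(a,b)$ is a maximal subword which is a non-trivial power of $a$ or of $b$. We write $\|u\|$ for the number of syllables of $u$, and $|u|$ for its length.

Given a sequence of integers $n_0,n_1,\ldots$, define bits $\sigma_{-1}=0,\sigma_1,\sigma_3,\ldots\in\{0,1\}$ and integers $n'_0,n'_1,\ldots$ by
\begin{equation}\label{eq:rule}
\begin{aligned}
&\sigma_{s+1}\equiv\sigma_{s-1}+n_s \pmod 2,\qquad n'_s=\tfrac12\big(n_s-c(\sigma_{s+1}-\sigma_{s-1})\big) &&\text{for $s$ even},\\
&n'_s=2^{K\sigma_s}n_s &&\text{for $s$ odd}.
\end{aligned}
\end{equation}
These rules describe the map $hg^{-1}$, as follows.

\begin{lemma}\label{lem:transducer}
If $r$ is even and $\sigma_{r-1}=0$, then there exists $w\in F(x,y,z)$ with
\[
g(w)=a^{n_0}b^{n_1}\cdots a^{n_{r-2}}b^{n_{r-1}},\qquad h(w)=b^{n'_0}a^{n'_1}\cdots b^{n'_{r-2}}a^{n'_{r-1}}.
\]
Moreover, $\|h(w)\|\leq\|g(w)\|+2$ for every $w\in F(x,y,z)$.
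\end{lemma}

\begin{proof}
Put $y_0=y$ and $y_1=z$. For $s$ even, the images of $x^{(n_s-\sigma_{s+1}+\sigma_{s-1})/2}\,y_{\sigma_{s+1}}^{\,n_{s+1}}$ under $g$ and $h$ are, respectively,
\[
a^{\sigma_{s-1}}\,a^{n_s}b^{n_{s+1}}\,a^{-\sigma_{s+1}}
\qquad\text{and}\qquad
b^{-e\sigma_{s-1}}\,b^{n'_s}a^{n'_{s+1}}\,b^{e\sigma_{s+1}}.
\]
The product of these elements over $s=0,2,\ldots,r-2$ is the required $w$.

Now let $w$ be arbitrary. Allowing the first and last exponents to be zero, write $g(w)=a^{n_0}b^{n_1}\cdots b^{n_{r-1}}$ with $r$ even and $r\leq\|g(w)\|+2$. The exponent sum in $a$ is even, so $\sigma_{r-1}=0$. As $g$ is injective, $w$ is the element constructed above, and hence $\|h(w)\|\leq r$.
\end{proof}

Let $L\geq3$ be odd, and let $d=a^{n_0}b^{n_1}\cdots a^{n_{L-1}}$ with all exponents non-zero. The \emph{queue} of $d$ is the infinite sequence $(n_s)$ obtained by setting $n_{s+L}=n'_s$ for all $s\geq0$. This is well defined because $n'_s$ depends only on $n_0,\ldots,n_s$. Let $u_s$ be the product of the first $s$ factors of $a^{n_0}b^{n_1}a^{n_2}\cdots$. We call $s$ a \emph{return} if $s$ is even and $\sigma_{s-1}=0$. As $L$ is odd, Lemma \ref{lem:transducer} gives for each return $s$ an element $w_s$ with
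\begin{equation}\label{eq:return}
g(w_s)=u_s,\qquad d\,h(w_s)=u_{s+L}.
\end{equation}

We write $d\rightsquigarrow d'$ if there is a return $s>0$ such that $n_0,\ldots,n_{s+L-1}$ are all non-zero and
\[
d'=u_s^{-1}u_{s+L}=a^{n_s}b^{n_{s+1}}\cdots a^{n_{s+L-1}}.
\]
In this case the queue of $d'$, with its bits, is the tail of the queue of $d$ which starts at $s$. In particular, $\rightsquigarrow$ is transitive.

\begin{example}
Let $K=e=1$ and $d=aba$. The queue begins $1,1,1,-1,2,2,-1$, with $\sigma_1=1$ and $\sigma_3=0$. So $4$ is a return, and $aba\rightsquigarrow a^2b^2a^{-1}$. Here $w_4=zxy^{-1}$, with $g(w_4)=abab^{-1}$ and $h(w_4)=b^{-1}a^2b^2a^{-1}$.
\end{example}

\begin{lemma}\label{lem:criterion}
The following hold.
\begin{enumerate}
\item If $d\rightsquigarrow d'$ then $d$ and $d'$ lie in the same orbit.
\item If $d\rightsquigarrow d$ then $\eq(g,h^d)$ is non-trivial.
\item If $d=d_0\rightsquigarrow d_1\rightsquigarrow d_2\rightsquigarrow\cdots$ and the lengths $|d_n|$ are unbounded, then $\eq(g,h^d)$ is trivial.
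\end{enumerate}
\end{lemma}

\begin{proof}
If $d\rightsquigarrow d'$ via the return $s$, then $w_s\cdot d'=d$ by (\ref{eq:return}), and $w_s\neq1$ as $u_s\neq1$. This proves (1) and (2).

In (3), the queue of $d$ is unbounded, has no zero term, and has infinitely many returns. Suppose $1\neq w\in\eq(g,h^d)$, and put $G_s=u_s^{-1}g(w)u_s\neq1$. If $s$ is a return then (\ref{eq:return}) gives $G_s=g(w_s^{-1}ww_s)$ and $G_{s+L}=h(w_s^{-1}ww_s)$. By Lemma \ref{lem:transducer},
\begin{equation}\label{eq:slow}
\|G_{s+L}\|\leq\|G_s\|+2\qquad\text{for every return $s$}.
\end{equation}

Call $s$ \emph{escaping} if the first and last syllables of $G_{s+1}$ are both powers of $a$ (for $s$ even), or both powers of $b$ (for $s$ odd). If $s$ is escaping then so is $s+1$, and $\|G_{s+2}\|=\|G_{s+1}\|+2$. We would then have $\|G_{s'+L}\|=\|G_{s'}\|+2L$ for all $s'>s$, contradicting (\ref{eq:slow}). So no $s$ is escaping.

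Suppose $s$ is even; the odd case is symmetric. Then $G_s$ is not a power of $a$, so $G_s=a^iG'a^j$ where $G'$ begins and ends with $b^{\pm1}$. As $G_{s+1}=a^{i-n_s}G'a^{j+n_s}$ and $s$ is not escaping, we have $n_s=i$ or $n_s=-j$. In both cases $|n_s|\leq|G_s|$ and $|G_{s+1}|=|G'|+|i+j|\leq|G_s|$. Hence $|n_s|\leq|G_0|$ for all $s$, a contradiction.
\end{proof}

\section{Counter systems}\label{sec:counter}

We use a variant of the Waterfall Model of computation \cite{Waterfall}, and include the short proof that it is universal. A \emph{counter system} of dimension $m\geq1$ is a list of vectors $N_0,N_1,\ldots,N_m\in\Z^m$. A \emph{configuration} is a vector $D=(D_1,\ldots,D_m)\in\N^m$ with at most one zero coordinate. The \emph{signal} of $D$ is the index of this coordinate, or $0$ if there is none. If $D$ has signal $k$ and $D'=D+N_k$ is again a configuration, then $D\to D'$ is a \emph{step}. The \emph{run} from $D$ is the maximal sequence of steps starting at $D$.

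\begin{lemma}\label{lem:counter}
There exist a counter system, a configuration $D^*$, a computable sequence of configurations $(D^{(n)})_{n\in\N}$ and a non-recursive set $\mathcal{H}\subseteq\N$ such that:
\begin{enumerate}
\item the run from $D^*$ comes back to $D^*$ after two steps;
\item if $n\in\mathcal{H}$ then the run from $D^{(n)}$ reaches $D^*$;
\item if $n\notin\mathcal{H}$ then the run from $D^{(n)}$ is infinite and unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a register machine whose set $\mathcal{H}$ of halting inputs is not recursive \cite[Chapters 11 and 14]{Minsky}. Add a register which every instruction increments. Then replace halting by a routine which empties all the registers and enters a state $q_*$, in which the machine idles forever. On inputs in $\mathcal{H}$ the new machine reaches $q_*$ with empty registers, and on all other inputs its registers are unbounded.

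The machine can be described as follows. It has a finite set $Q$ of states and a vector $X\in\N^r$ of registers. In state $q$ it inspects a register $j(q)$, and sets $\epsilon=0$ if $X_{j(q)}=0$ and $\epsilon=1$ otherwise. It then enters a state $\tau(q,\epsilon)$ and adds a vector $V(q,\epsilon)\in\Z^r$ to $X$. Registers never become negative.

Our counter system has a coordinate for each register $j\in\{1,\ldots,r\}$, and one for each pair in $Q\times\{0,1\}$. Write $\mathbf{1}_j$ and $\mathbf{1}_{(q,\epsilon)}$ for the unit vectors. For $q\in Q$ and $X\in\Z^r$ define a vector $D(q,X)$ by
\[
D(q,X)_j=X_j+1-[j=j(q)],\qquad D(q,X)_{(q',\epsilon)}=2-[q'=q].
\]
Put $k(q,0)=j(q)$ and $k(q,1)=0$, and set
\begin{gather*}
N_0=-\sum_{q\in Q}\mathbf{1}_{(q,1)},\qquad N_j=\mathbf{1}_j-\sum_{q\in Q}\mathbf{1}_{(q,0)},\\
N_{(q,\epsilon)}=D\big(\tau(q,\epsilon),V(q,\epsilon)\big)-D(q,0)-N_{k(q,\epsilon)}.
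\end{gather*}

Suppose the machine is in state $q$ with registers $X$, and the inspection has outcome $\epsilon$. Then $D(q,X)$ is a configuration with signal $k(q,\epsilon)$. Adding $N_{k(q,\epsilon)}$ gives a configuration whose only zero is at $(q,\epsilon)$. Adding $N_{(q,\epsilon)}$ to this gives $D(\tau(q,\epsilon),X+V(q,\epsilon))$. So two steps of the system simulate one step of the machine. Take $D^*=D(q_*,0)$, and let $D^{(n)}$ encode the initial state and registers on input $n$.
\end{proof}

\section{Rings of cells}\label{sec:cells}

We now follow each of the $L$ exponents of $d$ separately as it circulates through the queue. In this section $K$, $e$ and $P$ are arbitrary positive integers, and $c=2e+1$. Let $v$ be the $2$-adic valuation on $\mathbb{Q}$, with $v(0)=\infty$.

A \emph{stream} is a subset of $[0,P)$, which we identify with its indicator function. Its elements are called \emph{pulses}. Let $f$, $r$, $f'$ be streams, called the \emph{input}, \emph{control} and \emph{output}, and put $\delta(t)=f'(t)-f(t)$. Given $\xi\in\mathbb{Q}$, define
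\[
\xi(0)=\xi,\qquad \xi(t+1)=2^{Kr(t)-1}\big(\xi(t)-\delta(t)\big)\qquad(0\leq t<P).
\]
We write $\xi\xrightarrow{f,\,r,\,f'}\xi'$, and call this a \emph{cell}, if $\xi(P)=\xi'$ and
\begin{equation}\label{eq:cell}
r(t)\delta(t)=0\quad\text{and}\quad 0<v\big(\xi(t)-\delta(t)\big)<\infty\qquad\text{for all }0\leq t<P.
\end{equation}
In a cell, $0\leq v(\xi(t))<\infty$ for all $0\leq t\leq P$. Changing signs gives the \emph{reversed} cell $-\xi\xrightarrow{f',\,r,\,f}-\xi'$.

\begin{lemma}\label{lem:ring}
Let $L\geq3$ be odd, and let $f_{-1},f_0,\ldots,f_L$ be streams such that
\begin{equation}\label{eq:closure}
f_L=f_0,\qquad f_{-1}=\{t+1\mid t\in f_{L-1}\}.
\end{equation}
Suppose that $\xi_j\xrightarrow{f_{j-1},\,f_j,\,f_{j+1}}\xi'_j$ and $c\,\xi_j\in\Z$ for all $0\leq j<L$. Then
\[
a^{c\xi_0}b^{c\xi_1}\cdots a^{c\xi_{L-1}}\rightsquigarrow a^{c\xi'_0}b^{c\xi'_1}\cdots a^{c\xi'_{L-1}}.
\]
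\end{lemma}

\begin{proof}
The queue and its bits are determined by the first $L$ terms, so it suffices to write down sequences obeying (\ref{eq:rule}). Put $\delta_j=f_{j+1}-f_{j-1}$. For $0\leq t<P$ and $-1\leq j\leq L$ set
\[
\sigma_{j+2Lt}=f_j(t)\quad\text{($j$ odd)},\qquad\sigma_{j+L+2Lt}=f_j(t)\quad\text{($j$ even)}.
\]
This assigns a bit to each odd index from $-1$ to $2LP-1$. Indices are repeated only between $j=L$ and $j=0$, and between $j=-1$ and $j=L-1$. By (\ref{eq:closure}) the repeated assignments agree, and $\sigma_{-1}=\sigma_{2LP-1}=0$.

For $0\leq j<L$ set $n_{j+2Lt}=c\,\xi_j(t)$ when $0\leq t\leq P$, and
\[
n_{j+L+2Lt}=\begin{cases}\frac c2\big(\xi_j(t)-\delta_j(t)\big)&\text{if $j$ is even},\\ 2^{Kf_j(t)}c\,\xi_j(t)&\text{if $j$ is odd},\end{cases}
\]
when $0\leq t<P$. These numbers lie in $\Z[1/2]$ and have finite non-negative valuation, so they are non-zero integers.

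Let $s=j+2Lt$ with $0\leq j<L$ and $0\leq t<P$. We check (\ref{eq:rule}) at the indices $s$ and $s+L$.

Suppose $j$ is even. Then $\sigma_{s+1}-\sigma_{s-1}=\delta_j(t)$, which is congruent to $n_s$ modulo $2$ by (\ref{eq:cell}), and $n_{s+L}=n'_s$. As $\sigma_{s+L}=f_j(t)$, we also have $n_{s+2L}=2^{Kf_j(t)}n_{s+L}=n'_{s+L}$.

Suppose $j$ is odd. Then $\sigma_s=f_j(t)$, so $n_{s+L}=n'_s$. Next, $\sigma_{s+L+1}-\sigma_{s+L-1}=\delta_j(t)$. As $f_j(t)\delta_j(t)=0$,
\[
n_{s+L}-c\,\delta_j(t)=2^{Kf_j(t)}c\big(\xi_j(t)-\delta_j(t)\big)=2n_{s+2L}.
\]
This gives both the congruence at $s+L$ and the equality $n_{s+2L}=n'_{s+L}$.

So we have written down the start of the queue, and $2LP$ is the required return.
\end{proof}

To verify that something is a cell we use different coordinates. Define the \emph{position}
\[
p(t)=t-K\,|r\cap[0,t)|\qquad(0\leq t\leq P),
\]
and put $\eta(t)=2^{p(t)}\xi(t)$. Then $\eta(t+1)=2^{p(t)}(\xi(t)-\delta(t))$, so
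\begin{equation}\label{eq:eta}
\eta(t)=\xi-\sum_{t'<t}\delta(t')2^{p(t')},
\end{equation}
and the second condition in (\ref{eq:cell}) becomes
\begin{equation}\label{eq:head}
p(t)<v(\eta(t+1))<\infty\qquad\text{for all }0\leq t<P.
\end{equation}
Informally, a signed binary expansion of $\xi$ is a tape, read by a head at position $p(t)$. The head advances one place per unit of time, and each control pulse throws it back $K$ places. When it meets a non-zero digit, it removes the digit from the tape and adds it to the input stream. The distance from the head to the next non-zero digit will serve as a counter.

\section{Constant cells and counter cells}\label{sec:gadgets}

Fix a counter system $N_0,\ldots,N_m$. Let $M\geq1$ be an integer exceeding the absolute value of every entry of every $N_k$, and set
\[
\omega=8M+1,\qquad W=(m+1)\omega,\qquad K=4W,\qquad P=4K^2,\qquad c=(2^{P-K}-1)(2^{4K}-1).
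\]
Note that $K\geq72$ and that $c$ is odd, and put $e=(c-1)/2$. A \emph{slot} is one of the four numbers
\[
\alpha_0=K^2-1,\qquad\alpha_1=K^2,\qquad\alpha_2=2K^2,\qquad\alpha_3=3K^2.
\]
Two slots $\alpha$, $\beta$ are \emph{far apart} if $|\alpha-\beta|\geq K^2$.

\p{Constant cells}
For a slot $\beta$ and a stream $f$ disjoint from $[\beta,\beta+3K)$, define the integer
\[
\val_\beta(f)=\sum_{t\in f,\ t<\beta}2^t+\sum_{t\in f,\ t>\beta}2^{t-K}.
\]
Our first kind of cell adds a constant to this value. It does not matter exactly when its one control pulse arrives.

\begin{lemma}\label{lem:constant}
Let $\beta$ be a slot, let $r$ consist of a single pulse in $[\beta,\beta+W)$, and let $f\neq f'$ be streams disjoint from $[\beta,\beta+3K)$. Then $\xi\xrightarrow{f,\,r,\,f'}\xi$, where
\[
\xi=\frac{\val_\beta(f')-\val_\beta(f)}{1-2^{P-K}}.
\]
\end{lemma}

\begin{proof}
Clearly $r(t)\delta(t)=0$ for all $t$. We have $p(t)=t$ up to and including the time of the control pulse, and $p(t)=t-K$ afterwards. Hence every $t'\leq P$ outside $[\beta,\beta+3K)$ satisfies $p(t')\geq0$, and $p(t')>p(t)$ for all $t<t'$. This applies to $t'=P$ and to every $t'$ with $\delta(t')\neq0$.

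The numerator of $\xi$ is $S=\sum_{t'}\delta(t')2^{p(t')}$. This sum has a non-zero term, and its non-zero terms have distinct non-negative valuations. So $0\leq v(\xi)<\infty$. As $\xi=S+2^{p(P)}\xi$, equation (\ref{eq:eta}) gives
\[
\eta(t+1)=\sum_{t<t'<P}\delta(t')2^{p(t')}+2^{p(P)}\xi.
\]
The last term is non-zero, and the non-zero terms have distinct valuations, all greater than $p(t)$. This proves (\ref{eq:head}). Taking $t=P-1$ gives $\xi(P)=\xi$.
\end{proof}

\p{Patterns}
A \emph{pattern} is a stream which depends on a signal $k\in\{0,\ldots,m\}$; we suppress $k$ from the notation. For a slot $\beta$ and $0\leq i\leq m$, define
\[
E_\beta=\{\beta+k\omega\},\qquad T_{\beta,i}=\begin{cases}\{\beta+k\omega\}&\text{if }k\leq i,\\ \{\beta\}&\text{if }k>i.\end{cases}
\]
So $E_\beta$ records the signal in the timing of one pulse. The patterns $T_{\beta,i}$ lead from $T_{\beta,0}=\{\beta\}$, which does not depend on $k$, to $T_{\beta,m}=E_\beta$.

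We next define a control pattern $R=R_{\alpha,\beta,i}$, for slots $\alpha$, $\beta$ which are far apart and $1\leq i\leq m$. For $0\leq l\leq m$ put
\[
\nu_l=\begin{cases}(N_l)_i-[l=i]&\text{if }\beta<\alpha,\\ -[l=i]&\text{if }\alpha<\beta,\end{cases}
\qquad\rho_l=4(M-\nu_l),
\]
and let $C=1-4M+\sum_{l=0}^m\rho_l$. These numbers do not depend on $k$. As $|\nu_l|\leq M$, we have $0\leq\rho_l<\omega$ and $|C|\leq W$. Let $R=R'\cup R''$, where
\[
R'=\{\alpha+k\omega+\rho_k\}\cup\bigcup_{l\neq k}[\alpha+l\omega,\ \alpha+l\omega+\rho_l),\qquad
R''=[\beta+3K+i,\ \beta+7K+i-C).
\]
Read as a binary number, $R'$ is $E_\alpha$ plus a constant, and the carry in this addition makes the number of pulses depend on $k$.

\begin{lemma}\label{lem:patterns}
The pattern $R=R_{\alpha,\beta,i}$ has the following properties.
\begin{enumerate}
\item $R'\subseteq[\alpha,\alpha+W)$ and $\emptyset\neq R''\subseteq[\beta+3K,\beta+8K)$. In particular, $R'$ and $R''$ are disjoint streams, and both avoid $[\beta,\beta+3K)$.
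\item $|R'|=C+4\nu_k$ and $|R|=4K+4\nu_k$.
\item $\val_\beta(R)-\val_\beta(E_\alpha)$ does not depend on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the inequalities $\rho_l<\omega$, $i+|C|<K$ and $8K<K^2$. For (2), we have $|R'|=1+\sum_l\rho_l-\rho_k=C+4\nu_k$ and $|R''|=4K-C$. For (3), observe that
\[
\sum_{t\in R'}2^t-2^{\alpha+k\omega}=\sum_{l=0}^m2^{\alpha+l\omega}(2^{\rho_l}-1).
\]
The right-hand side and $R''$ are independent of $k$, and $[\alpha,\alpha+W)$ lies entirely on one side of $\beta$.
\end{proof}

\p{Counter cells}
Our second kind of cell turns $T_{\beta,i-1}$ into $T_{\beta,i}$, so it has to move a pulse exactly when $k=i$. If $\alpha<\beta$ then the control reveals $k$ in time for this. If $\beta<\alpha$ then it does not, and the cell instead stores the counter $D_i$ and tests it for zero.

\begin{lemma}\label{lem:countercell}
Let $\alpha$, $\beta$, $i$ and $C$ be as above, and put $\theta=(2^{i\omega}-1)/(1-2^{4K})$. For a configuration $D$ define
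\[
\xi_D=\begin{cases}2^{\beta+4KD_i}\,\theta&\text{if }\beta<\alpha,\\ 2^{\beta-KC+4K}\,\theta&\text{if }\alpha<\beta.\end{cases}
\]
If $D\to D'$ is a step and $D$ has signal $k$, then $\xi_D\xrightarrow{T_{\beta,i-1},\ R_{\alpha,\beta,i},\ T_{\beta,i}}\xi_{D'}$.
\end{lemma}

\begin{proof}
Put $(\kappa,\lambda,\lambda')=(\beta,D_i,D'_i)$ if $\beta<\alpha$, and $(\kappa,\lambda,\lambda')=(\beta-KC,1,1)$ if $\alpha<\beta$. Then $\xi_D=2^{\kappa+4K\lambda}\theta$ and $\xi_{D'}=2^{\kappa+4K\lambda'}\theta$, where $v(\theta)=0$. In both cases
\begin{equation}\label{eq:lambda}
\lambda'=\lambda+\nu_k+[k=i]\qquad\text{and}\qquad\kappa\geq\beta-KW\geq KW.
\end{equation}

By Lemma \ref{lem:patterns}, $p(P)=-4K\nu_k$. Also $p(\beta)=\beta$ if $\beta<\alpha$, while $p(\beta)=\beta-K(C+4\nu_k)$ if $\alpha<\beta$. Therefore
\[
\xi_D=2^{p(\beta)+4K\mu}\,\theta,
\]
where $\mu=D_i$ in the first case and $\mu=1-[k=i]$ in the second. In both cases $\mu=0$ if $k=i$, and $\mu\geq1$ if $k\neq i$.

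We now compute $\eta$. If $k\neq i$ then $\delta=0$, so $\eta(t)=\xi_D$ for all $t$. If $k=i$ then $\delta(\beta)=-1$, $\delta(\beta+i\omega)=1$, and $\delta$ vanishes elsewhere. The control has no pulse in $[\beta,\beta+3K)$, so $r(t)\delta(t)=0$ for all $t$, and $p(\beta+i\omega)=p(\beta)+i\omega$. Using (\ref{eq:eta}) and the identity $\theta+1=2^{i\omega}+2^{4K}\theta$, we obtain for $k=i$ that
\[
\eta(t+1)=\begin{cases}
2^{p(\beta)}\,\theta&\text{if }t<\beta,\\
2^{p(\beta)}(2^{i\omega}+2^{4K}\theta)&\text{if }\beta\leq t<\beta+i\omega,\\
2^{p(\beta)+4K}\,\theta&\text{if }t\geq\beta+i\omega.
\end{cases}
\]
For every $k$, then, $\eta$ never vanishes and $\eta(P)=2^{4K[k=i]}\xi_D$. By (\ref{eq:lambda}), $2^{-p(P)}\eta(P)=\xi_{D'}$.

It remains to prove that $p(t)<v(\eta(t+1))$ for all $t<P$. Write $R''=[t_0,t_1)$. There are three ranges to consider.

Suppose $t<\beta$. It is enough to show that $p(t)<p(\beta)$, which is clear if there is no control pulse in $[t,\beta)$. Otherwise $\alpha<\beta$ and $t<\alpha+W$, and then
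\[
p(t)\leq t<\beta-K^2+W\leq\beta-KW\leq p(\beta).
\]

Suppose $\beta\leq t<t_1$. The position increases from time $\beta$ to time $t_0$ and then decreases until time $t_1$, so $p(t)\leq p(\beta)+3K+i<p(\beta)+4K$. On the other hand $v(\eta(t+1))\geq p(\beta)+4K$, unless $k=i$ and $t<\beta+i\omega$. In that case $v(\eta(t+1))=p(\beta)+i\omega>p(\beta)+t-\beta=p(t)$.

Suppose $t\geq t_1$. At most $W$ control pulses lie in $[t,P)$, so $p(t)<p(P)+KW$. By (\ref{eq:lambda}),
\[
v(\eta(t+1))=v(\eta(P))=p(P)+\kappa+4K\lambda'\geq p(P)+KW,
\]
as required.
\end{proof}

\section{Simulating a counter system}\label{sec:simulation}

We keep the notation of Section \ref{sec:gadgets}. To apply Lemma \ref{lem:ring} we must arrange cells so that (\ref{eq:closure}) holds. As in a Feistel network \cite{Feistel}, each cell changes one stream under the control of another. Our arrangement imitates the familiar way of exchanging two variables by three such operations.

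A \emph{realisation} of a triple of patterns $(f,r,f')$ is a computable map $D\mapsto\xi_D$ from configurations to $\frac1c\Z\setminus\{0\}$ such that $\xi_D\xrightarrow{f,\,r,\,f'}\xi_{D'}$ for every step $D\to D'$, the patterns being evaluated at the signal of $D$. A \emph{chain} is a finite sequence of patterns in which every three consecutive terms have a realisation, and its \emph{size} is the number of these triples. By reversing cells, a chain read backwards is a chain. If the last two terms of one chain are the first two terms of another, then gluing along these terms gives a chain, and the sizes add.

\begin{lemma}\label{lem:chain}
Let $\beta\neq\gamma$ be slots which are both far apart from the slot $\alpha$. Then there is a chain $\mathcal{C}(\alpha;\beta,\gamma)$ of size $4m+3$ which begins with $E_\alpha,E_\beta$ and ends with $E_\gamma,E_\alpha$.
\end{lemma}

\begin{proof}
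We first show that
\begin{equation}\label{eq:chain}
E_\alpha,\ T_{\beta,0},\ R_{\alpha,\beta,1},\ T_{\beta,1},\ R_{\alpha,\beta,2},\ \ldots,\ R_{\alpha,\beta,m},\ T_{\beta,m},\ E_\alpha
\end{equation}
is a chain, necessarily of size $2m+1$. The triples with middle term $R_{\alpha,\beta,i}$ are realised by Lemma \ref{lem:countercell}; here $c\,\xi_D\in\Z$ because $2^{4K}-1$ divides $c$.

Consider a triple $(f,T_{\beta,i},f')$. Its middle term is a single pulse in $[\beta,\beta+W)$, while $f$ and $f'$ avoid $[\beta,\beta+3K)$. For every signal $f\neq f'$, because the pulse $\beta+3K+j$ of $R_{\alpha,\beta,j}$ lies neither in $E_\alpha$ nor in any $R_{\alpha,\beta,j'}$ with $j'>j$. So Lemma \ref{lem:constant} applies and provides a non-zero number $\xi\in\frac1c\Z$. By Lemma \ref{lem:patterns}(3) this number does not depend on the signal. The constant map with value $\xi$ is therefore a realisation.

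Lemma \ref{lem:constant}, applied at the slot $\alpha$, also gives a constant realisation of
\[
(T_{\beta,0},E_\alpha,T_{\gamma,0})=(\{\beta\},E_\alpha,\{\gamma\}).
\]
Now glue together the reverse of (\ref{eq:chain}), this triple, and the chain (\ref{eq:chain}) with $\gamma$ in place of $\beta$. As $T_{\beta,m}=E_\beta$ and $T_{\gamma,m}=E_\gamma$, the result has the required ends.
\end{proof}

We can now prove that the queue simulates the counter system.

\begin{theorem}\label{thm:simulation}
For every counter system there exist positive integers $K$, $e$ and a computable map $D\mapsto d(D)$ from configurations to $F(a,b)$ such that:
\begin{enumerate}
\item if $D\to D'$ is a step then $d(D)\rightsquigarrow d(D')$;
\item $|d(D)|\geq D_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ and $e$ as in Section \ref{sec:gadgets}. Lemma \ref{lem:chain} gives three chains:
\begin{align*}
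\mathcal{C}(\alpha_1;\alpha_2,\alpha_3)&:\quad E_{\alpha_1},E_{\alpha_2},\ \ldots,\ E_{\alpha_3},E_{\alpha_1},\\
\mathcal{C}(\alpha_3;\alpha_1,\alpha_2)&:\quad E_{\alpha_3},E_{\alpha_1},\ \ldots,\ E_{\alpha_2},E_{\alpha_3},\\
\mathcal{C}(\alpha_2;\alpha_3,\alpha_0)&:\quad E_{\alpha_2},E_{\alpha_3},\ \ldots,\ E_{\alpha_0},E_{\alpha_2}.
\end{align*}
They glue to a chain $f_{-1},f_0,\ldots,f_L$ of odd size $L=12m+9$. We have $f_0=f_L=E_{\alpha_2}$, $f_{-1}=E_{\alpha_1}$ and $f_{L-1}=E_{\alpha_0}$. As $\alpha_1=\alpha_0+1$, condition (\ref{eq:closure}) holds for every signal.

Let $D\mapsto\xi_{j,D}$ be the realisation of $(f_{j-1},f_j,f_{j+1})$ constructed above, and define
\[
d(D)=a^{c\xi_{0,D}}\,b^{c\xi_{1,D}}\cdots a^{c\xi_{L-1,D}}.
\]
Part (1) follows from Lemma \ref{lem:ring}. For (2), note that $\alpha_2<\alpha_3$. So for each $i$, the second chain contains a triple realised by the first formula in Lemma \ref{lem:countercell}. The corresponding exponent of $d(D)$ is a non-zero multiple of $2^{4KD_i}$.
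\end{proof}

\section{Undecidability in rank three}\label{sec:main}

We now prove Theorem \ref{thm:main}, by simulating the system of Section \ref{sec:counter}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:simulation} to the counter system of Lemma \ref{lem:counter}. This fixes $K$ and $e$. Put $d_*=d(D^*)$. Then $d_*\rightsquigarrow d_*$, so $d_*$ has non-trivial stabiliser by Lemma \ref{lem:criterion}(2). Given $n\in\N$, compute $d=d(D^{(n)})$.

If $n\in\mathcal{H}$ then the run from $D^{(n)}$ reaches $D^*$, so $d$ lies in the orbit of $d_*$ by Lemma \ref{lem:criterion}(1). Its stabiliser $\eq(g,h^d)$ is then conjugate to that of $d_*$, and so is non-trivial.

If $n\notin\mathcal{H}$ then the run from $D^{(n)}$ is infinite and unbounded. By Theorem \ref{thm:simulation} and Lemma \ref{lem:criterion}(3), $\eq(g,h^d)$ is trivial. In particular, $d$ is not in the orbit of $d_*$.

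An algorithm for either (a) or (b) would therefore decide membership of $\mathcal{H}$.
\end{proof}

From now on $g$, $h$ and $d_*$ are those of Theorem \ref{thm:main}. We next pass to larger alphabets, and then to fixed subgroups.

\begin{proof}[Proof of Corollary \ref{cor:PCP}]
Write $\Sigma=\{x,y,z\}\sqcup\Omega$, and let $\Omega'$ and $\Omega''$ be disjoint copies of $\Omega$. Extend $g$ and $h^d$ to morphisms $g_1,h_1:F(\Sigma)\to F(\{a,b\}\cup\Omega'\cup\Omega'')$, where $g_1$ sends each letter of $\Omega$ to its copy in $\Omega'$, and $h_1$ sends it to its copy in $\Omega''$. Then $g_1$ is injective. If $g_1(w)=h_1(w)$ then this element involves neither $\Omega'$ nor $\Omega''$, so $w\in F(x,y,z)$ by the normal form for free products. Hence $\eq(g_1,h_1)=\eq(g,h^d)$. Composing both maps with an embedding of their codomain in $F(\Delta)$ does not change the equaliser, and the result follows from Theorem \ref{thm:main}(a).
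\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
The map $\phi=h^dg^{-1}:H\to F(a,b)$ is computable from $d$, and $\fix(\phi)=g(\eq(g,h^d))$. Apply Theorem \ref{thm:main}(a).
\end{proof}

The last two corollaries use two-sided multiplication actions of $F_2\times F_2$ (compare \cite{BMV}).

\begin{proof}[Proof of Corollary \ref{cor:matrices}]
Identify $F(a,b)$ with the free subgroup of $\SL_2(\Z)$ generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and identify $\Z^4$ with the additive group of $2\times2$ integer matrices. The rule $w\cdot X=g(w)Xh(w)^{-1}$ defines a morphism $F(x,y,z)\to\SL_4(\Z)$; let $\Gamma$ be its image. If $w$ acts trivially, then $g(w)=h(w)$ and this element is central in $F(a,b)$, so $w=1$. Hence $\Gamma$ is free of rank three. On the subset $F(a,b)\subseteq\Z^4$ the action is that of Section \ref{sec:queue}, so the two claims are Theorem \ref{thm:main}(a) and (b).
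\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conjugacy}]
Two vectors of $\Z^4$ are conjugate in $\Z^4\rtimes\Gamma$ if and only if they lie in the same $\Gamma$-orbit. So this group has undecidable conjugacy problem by Corollary \ref{cor:matrices}.

For $w\in F(x,y,z)$, let $\phi_w$ be the automorphism of $F(a,b,q)$ which fixes $a$ and $b$ and sends $q$ to $h(w)^{-1}q\,g(w)$. Then $\phi_{w}\phi_{w'}=\phi_{ww'}$, so we may form $G=F(a,b,q)\rtimes F(x,y,z)$. For $d\in F(a,b)$, the elements $qd_*$ and $qd$ are conjugate in $G$ if and only if some $\phi_w(qd_*)$ is conjugate to $qd$ in $F(a,b,q)$. Now $\phi_w(qd_*)$ is conjugate in $F(a,b,q)$ to $q\,g(w)d_*h(w)^{-1}$. Two elements $qd'$ and $qd$, with $d',d\in F(a,b)$, are cyclically reduced and contain $q$ exactly once, so they are conjugate in $F(a,b,q)$ only if $d'=d$. Hence $qd_*$ and $qd$ are conjugate in $G$ if and only if $g(w)d_*=d\,h(w)$ for some $w$. This is undecidable by Theorem \ref{thm:main}(b).
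\end{proof}

\begin{thebibliography}{BMMV06}

\bibitem[ais]{Waterfall} ais523, \emph{The Waterfall Model}, Esolang wiki, \url{https://esolangs.org/wiki/The_Waterfall_Model}.

\bibitem[BMMV06]{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. \textbf{38} (2006), 787--794.

\bibitem[BMV10]{BMV} O.~Bogopolski, A.~Martino and E.~Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem[Car26]{Carvalho} A.~Carvalho, \emph{The Post Correspondence Problem for free groups is undecidable}, arXiv:2607.13951 (2026).

\bibitem[CL20a]{CL20} L.~Ciobanu and A.~D. Logan, \emph{The Post Correspondence Problem and equalisers for certain free group and monoid morphisms}, arXiv:2002.07574 (2020).

\bibitem[CL20b]{CLfix} L.~Ciobanu and A.~D. Logan, \emph{Fixed points and stable images of endomorphisms for the free group of rank two}, arXiv:2009.04937 (2020).

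\bibitem[CL21]{CL21} L.~Ciobanu and A.~D. Logan, \emph{Variations on the Post Correspondence Problem for free groups}, arXiv:2104.05772 (2021).

\bibitem[Con72]{Conway} J.~H. Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, 49--52.

\bibitem[EKR82]{EKR} A.~Ehrenfeucht, J.~Karhum\"aki and G.~Rozenberg, \emph{The (generalized) Post correspondence problem with lists consisting of two words is decidable}, Theoret. Comput. Sci. \textbf{21} (1982), 119--144.

\bibitem[Fei73]{Feistel} H.~Feistel, \emph{Cryptography and computer privacy}, Scientific American \textbf{228} (1973), no.~5, 15--23.

\bibitem[GL26]{GL} R.~D. Gray and A.~Levine, \emph{Undecidable Diophantine problems in generalisations of one-relator groups}, arXiv:2605.30535 (2026).

\bibitem[GT86]{GT} R.~Z. Goldstein and E.~C. Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986), 468--470.

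\bibitem[KLR26]{KLR} M.~Kegel, S.~Y. Li and Q.~Ren, \emph{Small undecidable groups and unrecognizable 4-manifolds}, arXiv:2609.10461 (2026).

\bibitem[Min67]{Minsky} M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[Nea15]{Neary} T.~Neary, \emph{Undecidability in binary tag systems and the Post correspondence problem for five pairs of words}, STACS 2015, LIPIcs \textbf{30}, 649--661.

\bibitem[PCP26]{Four} \emph{The Post Correspondence Problem with four pairs}, preprint, arXiv:2612.09469 (2026).

\bibitem[Pos46]{Post} E.~L. Post, \emph{A variant of a recursively unsolvable problem}, Bull. Amer. Math. Soc. \textbf{52} (1946), 264--268.

\bibitem[Sta87]{Stallings} J.~R. Stallings, \emph{Graphical theory of automorphisms of free groups}, Combinatorial Group Theory and Topology (Alta, Utah, 1984), Ann. of Math. Stud. \textbf{111}, Princeton Univ. Press, 1987, 79--105.

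\end{thebibliography}

\end{document}
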